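\documentclass[reqno]{amsart}
\usepackage[a4paper,hmarginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\gp}{\underline{\textup{GP}}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\lhf}{\textup{LH}\mathfrak{F}}
\newcommand{\lhg}{\textup{LH}\mathfrak{G}}
\newcommand{\Ext}{\textup{Ext}}
\newcommand{\sHom}{\underline{\textup{Hom}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\title[Compact objects in the stable module category]{Compact objects in the stable module category of a residually finite group}
\author{Claude}
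\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the compact objects in the stable module category of a residually finite group of finite Gorenstein cohomological dimension: they are the objects built from modules induced from finite subgroups. It follows that the category is compactly generated if and only if the group is of type $\Phi$. Over the integers, and given a bound on the lengths of the finite subgroups, this happens if and only if there is a finite dimensional classifying space for proper actions. We also show that projectivity of a finitely generated cofibrant module over any residually finite group is detected on finite subgroups. The main tool is a vanishing theorem, valid in every characteristic, for homology classes which are supported on paths in a Cayley graph.
\end{abstract}

\maketitle

\section{Introduction}

The stable module category of a finite group is generated by its compact objects, and these come from finitely generated modules. Kendall \cite{Ken} has constructed a tensor-triangulated stable category $\gp(kG)$ for every group in the hierarchy $\lhg$, where $\mathfrak{G}$ is the class of groups of finite Gorenstein cohomological dimension. He shows that it is compactly generated if $G$ lies in $\lhg_{AC}$, the hierarchy built on groups of finite global Gorenstein AC-projective dimension. He also observes that groups of type $\Phi_k$ lie in $\mathfrak{G}_{AC}$, and leaves the converse open.

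For groups in Kropholler's class $\lhf$, the stable category is controlled by the finite subgroups. One sees this by induction along actions on finite dimensional contractible complexes. For a group in $\mathfrak{G}$ we are given no such action, and so there could be compact objects which have nothing to do with the finite subgroups. We show that residual finiteness rules this out.

\begin{theorem}\label{A}\textup{(See Theorem \ref{compacts})}
Let $k$ be a commutative noetherian ring of finite global dimension and $G$ a residually finite $\lhg$ group. Then the compact objects of $\gp(kG)$ form the thick subcategory generated by the modules $L{\uparrow}_F^G$, where $F$ is a finite subgroup and $L$ is a $kF$-lattice.
\end{theorem}

In particular, if $G$ is also torsion free then there are no non-zero compact objects. The theorem lets us prove the converse of Kendall's compact generation theorem, and answer his question, for residually finite groups.

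\begin{theorem}\label{B}\textup{(See Theorem \ref{generation} and Corollary \ref{phi})}
With $k$ and $G$ as above, $\gp(kG)$ is compactly generated if and only if $G$ is an $\lhg_{AC}$ group. If $\textup{Gcd}_k(G)<\infty$, then compact generation, finiteness of the global Gorenstein AC-projective dimension, and being of type $\Phi_k$ are all equivalent.
\end{theorem}

The same method applies outside any hierarchy. Benson \cite[Theorem~5.7]{Ben} proved that a cofibrant module over an $\lhf$ group is projective if it is projective over each finite subgroup. For finitely generated modules we can replace membership of $\lhf$ by residual finiteness.

\begin{theorem}\label{C}\textup{(See Corollary \ref{detect})}
Let $k$ be any commutative ring and $G$ any residually finite group. A finitely generated cofibrant $kG$-module is projective if and only if its restriction to every finite subgroup is projective.
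\end{theorem}

Talelli \cite{Tal} conjectured that every group of type $\Phi_{\Z}$ has a finite dimensional model for $\underline{E}G$, the classifying space for proper actions. We verify this for residually finite groups whose finite subgroups have bounded length. This gives compact generation a topological meaning.

\begin{theorem}\label{D}\textup{(See Theorem \ref{model} and Corollary \ref{unit})}
Let $G$ be a residually finite group with $\textup{Gcd}_{\Z}(G)<\infty$.
\begin{enumerate}[label=(\roman*)]
\item If the finite subgroups of $G$ have bounded length, then $\gp(\Z G)$ is compactly generated if and only if there is a finite dimensional model for $\underline{E}G$.
\item If the tensor unit is compact, then the finite subgroups have bounded order and there is a finite dimensional model for $\underline{E}G$.
\end{enumerate}
\end{theorem}

For $\lhf$ groups, part (ii) goes back to Kropholler \cite{Kro}; see also \cite[Proposition~5.29]{Ken}.

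We say a few words about the proof and its sources. Compactness allows us to move a homology class into arbitrarily high degree, while keeping it supported on paths in one fixed Cayley graph. We then show that such classes vanish. The idea that they should vanish is taken from OpenAI's proof of the Bass trace conjecture \cite[Section~2]{OAI}, which builds on work of Papasoglu \cite{Pap} and of Braun and Sauer \cite{BS}. So is the reason for it: there are only exponentially many paths of length $n$, while each spans a simplex of volume $1/n!$. That argument averages over an invariant probability measure, and is carried out with complex coefficients.

In modular representation theory we cannot average. Instead we use the random shifts of Miller, Peng and Xu \cite{MPX}, together with the Lov\'asz Local Lemma, to produce an equivariant map to a complex of smaller dimension. This can be done over the preimage of every elementary abelian subgroup of a suitable finite quotient, and Chouinard's theorem then brings us back to $G$.

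Our results have two limitations. We have not been able to remove the hypothesis of residual finiteness. Also, we do not decide whether every group of finite Gorenstein cohomological dimension is of type $\Phi$, as predicted by \cite[Conjecture~3.5]{BDT}. For residually finite groups, Theorem \ref{B} shows that this is the same problem as compact generation.

\section{Stable category}

Throughout, $k$ is a commutative ring. Tensor products are over $k$ and carry the diagonal action. If $M$ is projective over $k$, then $\textup{Tor}^{kG}_i(M,X)\cong H_i(G;M\otimes X)$.

\begin{definition}
We call a $kG$-module $W$ \emph{locally weakly projective} if, for every finite subgroup $F\leq G$, the restriction $W{\downarrow}_F^G$ is a summand of a module induced from the trivial subgroup.
\end{definition}

This property is inherited by $W\otimes X$ for every module $X$, and it implies that $H_i(F;W)=0$ for all $i\geq 1$ and all finite $F$.

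An elementary abelian group will mean a finite elementary abelian $p$-group for some prime $p$, possibly trivial. We need the following version of Chouinard's theorem \cite{Cho}, which is the theorem of Aljadeff and Ginosar applied to the crossed product $kG=kN\ast(G/N)$.

\begin{theorem}\label{chouinard}\cite{AG}
Let $N$ be a normal subgroup of finite index in $G$. A $kG$-module is projective if it is projective over every subgroup $H\geq N$ for which $H/N$ is elementary abelian.
\end{theorem}

For the rest of this section, $k$ is noetherian and of finite global dimension. We write $\GP$ for the class of Gorenstein projective modules; all of these are projective over $k$. The symbol $\perp$ refers to the vanishing of $\Ext^1$.

The class $\mathfrak{G}$ consists of the groups for which the trivial module has finite Gorenstein projective dimension $\textup{Gcd}_k(G)$. Over such a group, a module has finite projective dimension if and only if it has finite injective dimension, if and only if it has finite flat dimension \cite[Corollary~4.3]{Em}. The class $\mathfrak{G}_{AC}$ and the hierarchies $\lhg$ and $\lhg_{AC}$ are as in \cite[Section~2]{Ken}. We collect what we use from that paper.

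\begin{theorem}\label{kendall}\cite{Ken}
Let $G$ be an $\lhg$ group.
\begin{enumerate}[label=(\roman*)]
\item The pair $(\GP,\GP^{\perp})$ is a complete hereditary cotorsion pair, and $\GP\cap\GP^{\perp}$ is the class of projectives. The stable category $\gp(kG)$ is tensor-triangulated and has coproducts. Its unit is a Gorenstein projective special precover of $k$.
\item Restriction to a subgroup preserves Gorenstein projectives.
\item A module lies in $\GP^{\perp}$ if and only if it has finite projective dimension over every $\mathfrak{G}$-subgroup.
\item If $M$ is compact in $\gp(kG)$, then $\sHom_{kG}(M,-)$ commutes with filtered colimits of modules. Every Gorenstein projective of type $\textup{FP}_{\infty}$ is compact.
\item If $G$ is an $\lhg_{AC}$ group, then $\gp(kG)$ is compactly generated.
\end{enumerate}
\end{theorem}

For (i) see Theorems 2.28, 2.31 and 4.4 of \cite{Ken}, for (ii) see Proposition 2.26, and for (iii) see Proposition 2.13 and Corollary 2.29. Part (iv) follows from Corollary 3.11, Lemma 5.9 and Theorem 5.12, and (v) is Corollary 5.13.

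Over a finite group, the Gorenstein projectives are the modules which are projective over $k$. We call the finitely generated ones lattices. Any module of finite projective dimension over a finite group has projective dimension at most the global dimension of $k$.

\begin{notation}
Let $\cS$ be a set of representatives for the modules $L{\uparrow}_F^G$, with $F\leq G$ finite and $L$ a $kF$-lattice. Let $\cW=\cW_G$ be the class of modules which have finite projective dimension over every finite subgroup.
\end{notation}

The modules in $\cS$ are Gorenstein projective and of type $\textup{FP}_{\infty}$. High syzygies of finitely generated $kF$-modules are lattices, so Baer's criterion and the Eckmann--Shapiro isomorphism give $\cS^{\perp}=\cW$. By definition, $G$ is of type $\Phi_k$ if every module in $\cW$ has finite projective dimension. Such groups lie in $\mathfrak{G}_{AC}\subseteq\mathfrak{G}$ by \cite[Proposition~2.19]{Ken}.

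\begin{definition}
A module is \emph{$\mathfrak{F}$-filtered} if it has a continuous well-ordered filtration whose factors are induced from $k$-projective modules over finite subgroups.
\end{definition}

Let $L$ be $\mathfrak{F}$-filtered. Then so is $Z\otimes L$ for every $k$-projective module $Z$. The Eklof Lemma \cite[Lemma~1]{ET} shows that $L$ is projective over $k$, that it is Gorenstein projective when $G$ is an $\lhg$ group, and that
\begin{equation}\label{eklof}
\Ext^i_{kG}(L,Y)=0\quad\textup{for all } i\geq 1 \textup{ and } Y\in\cW.
\end{equation}

\begin{lemma}\label{U}
For every group $G$ there is an exact sequence $0\to k\to U\to L\to 0$ in which $L$ is $\mathfrak{F}$-filtered and $U$ is projective over every finite subgroup.
\end{lemma}

\begin{proof}
The construction of Eklof and Trlifaj \cite{ET} gives such a sequence with $L$ filtered by modules in $\cS$ and with $U\in\cS^{\perp}=\cW$. Over a finite subgroup, $U$ is then Gorenstein projective and of finite projective dimension. Hence it is projective.
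\end{proof}

\begin{lemma}\label{induce}
If $H\leq G$ and $Y\in\cW_H$, then $Y{\uparrow}_H^G\in\cW_G$. In particular, type $\Phi_k$ passes to subgroups.
\end{lemma}

\begin{proof}
By the Mackey formula, the restriction of $Y{\uparrow}_H^G$ to a finite subgroup is a sum of modules of projective dimension at most the global dimension of $k$. For the second statement, note that $Y$ is a summand of $Y{\uparrow}_H^G{\downarrow}_H^G$.
\end{proof}

\section{Cycles supported on paths}

In this section $k$ is any commutative ring. Let $C_j$ be the free $k$-module on $G^{j+1}$, with the usual differential $\partial$. For every subgroup $H\leq G$ this is a free $kH$-resolution of $k$, so the complex of coinvariants $(C_*\otimes W)_H$ computes $H_*(H;W)$.

Fix a finite set $T\subseteq G$ with $1\in T=T^{-1}$, and put $D=\max\{2,|T|\}$. Let $d(x,y)$ be the least $r\geq 0$ such that $x^{-1}y\in T^r$, or $\infty$ if there is none. This distance is invariant under left multiplication, and a ball of radius $r$ has at most $D^r$ elements. A \emph{path of length $n$} is a tuple $(y_0,\dots,y_n)$ with $d(y_{i-1},y_i)\leq 1$ for each $i$. At most $D^n$ of these start at any given point.

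Our aim is to prove the following.

\begin{theorem}\label{paths}
Suppose $G$ is residually finite. There are an integer $n\geq 1$ and a normal subgroup $N$ of finite index with the following property. Let $H\geq N$ be a subgroup with $H/N$ elementary abelian, and let $W$ be a locally weakly projective $kH$-module. If a cycle in $(C_n\otimes W)_H$ is a sum of terms $\gamma\otimes w$ with each $\gamma$ a path, then it is a boundary.
\end{theorem}

We begin with the choice of $N$.

\begin{lemma}\label{cells}
Suppose $G$ is residually finite and let $R\geq 1$. There is a normal subgroup $N$ of finite index such that, whenever $H/N$ is an elementary abelian subgroup of $G/N$, the set $G$ has an $H$-invariant partition into finite \emph{cells} satisfying:
\begin{enumerate}[label=(\roman*)]
\item each cell is contained in a single coset $Hx$;
\item distinct cells contained in the same coset are at distance greater than $R$.
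\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ have infinite order. Choose a finite quotient in which $g$ has order $m>1$, and another in which $g^m$ is non-trivial. In every finite quotient which maps onto both, $g$ has composite order. Since $T^{4R}$ is finite, we can therefore choose $N$ so that $N\cap T^{4R}=\{1\}$ and every element of infinite order in $T^R$ has composite order in $G/N$.

For $x\in G$, let $A_x$ be the subgroup generated by the finite set
\[
\{h\in H\ |\ d(x,hx)\leq R\}=H\cap xT^Rx^{-1}.
\]
The order in $G/N$ of any one of these generators is $1$ or a prime, so it has finite order in $G$. The commutator of any two of them lies in $N\cap xT^{4R}x^{-1}=\{1\}$. Hence $A_x$ is finite.

We have $A_{hx}=hA_xh^{-1}$ for $h\in H$, and in particular $A_{hx}=A_x$ for $h\in A_x$. It follows that the sets $A_xx$ form an $H$-invariant partition of $G$, and (i) is clear. If $x$ and $hx$ are at distance at most $R$, with $h\in H$, then $h\in A_x$ and the two points are in the same cell. This proves (ii).
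\end{proof}

We now fix the constants. Put
\[
\lambda=7\log D,\qquad \varepsilon_n=\frac{2n\,\lambda^{n+1}(n+1)^{(n+1)/2}}{n!}.
\]
By Stirling's formula, $\varepsilon_n$ tends to zero faster than any exponential. So we can fix $n\geq 1$ with
\begin{equation}\label{choice}
e\,D^{6n}\bigl(D^n\varepsilon_n+D^{-7n}\bigr)\leq 1.
\end{equation}
Let $N$ be given by Lemma \ref{cells} with $R=6n$, and fix a subgroup $H$ with $H/N$ elementary abelian, together with its cells.

Let $K$ be the simplicial complex whose simplices are the non-empty sets of vertices lying on a common path of length $n$. It is $H$-invariant, and we regard its points as probability measures $\mu$ on $G$. A function $\xi:H\backslash G\to[0,\infty)$ assigns to each cell $c$ the value $\xi_c$ which it takes on the coset containing $c$. We define the \emph{score} of $c$ at $\mu\in K$ to be
\[
Z_c(\mu)=\xi_c-\sum_{y\in\operatorname{supp}\mu}\mu(y)\,d(y,c).
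\]
Note that $Z_{hc}(h\mu)=Z_c(\mu)$ for all $h\in H$.

For a path $\gamma=(y_0,\dots,y_n)$, let $\mathcal{C}(\gamma)$ be the finite set of cells at distance at most $3n$ from $y_0$. Suppose that $\xi\leq n$ and that $\mu$ is supported on $\gamma$. Every score at $\mu$ is then at most $n$. The cell containing $y_0$ has score at least $-n$, while a cell outside $\mathcal{C}(\gamma)$ has score less than $n-2n$. Therefore
\begin{equation}\label{range}
\textup{the largest score at $\mu$ lies in $[-n,n]$, and is attained only on $\mathcal{C}(\gamma)$.}
\end{equation}

\begin{lemma}\label{shifts}
There is a function $\xi:H\backslash G\to[0,n]$ such that, at every point of $K$, at most $n$ cells attain the largest score.
\end{lemma}

\begin{proof}
Choose the finitely many values of $\xi$ independently at random, from the exponential distribution of rate $\lambda$. Write $p(a)$ for its density and $q(a)$ for the probability that it exceeds $a$. Then $p(a)\leq\lambda q(a)$ for every real number $a$.

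Fix a path $\gamma=(y_0,\dots,y_n)$. Any two cells in $\mathcal{C}(\gamma)$ are within distance $6n$ of each other. By Lemma \ref{cells}(ii), the variables $\xi_c$ with $c\in\mathcal{C}(\gamma)$ are therefore independent.

Every measure supported on $\gamma$ has the form
\[
\mu_u=\delta_{y_0}+\sum_{i=1}^n u_i(\delta_{y_i}-\delta_{y_{i-1}}),\qquad u\in\Delta=\{1\geq u_1\geq\dots\geq u_n\geq 0\},
\]
and $\Delta$ has volume $1/n!$. For $c\in\mathcal{C}(\gamma)$ we have $Z_c(\mu_u)=\xi_c-\varphi_c(u)$, where
\[
\varphi_c(u)=d(y_0,c)+\sum_{i=1}^n u_i\bigl(d(y_i,c)-d(y_{i-1},c)\bigr).
\]
The coefficient of each $u_i$ lies in $\{-1,0,1\}$.

Let $\mathcal{T}\subseteq\mathcal{C}(\gamma)$ have $n+1$ elements. Let $B_{\gamma,\mathcal{T}}$ be the event that, for some $(u,t)\in\Delta\times[-n,n]$,
\[
\xi_c=t+\varphi_c(u)\ \textup{ for } c\in\mathcal{T},\qquad \xi_c\leq t+\varphi_c(u)\ \textup{ for } c\in\mathcal{C}(\gamma)\setminus\mathcal{T}.
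\]
Consider the affine map $(u,t)\mapsto(t+\varphi_c(u))_{c\in\mathcal{T}}$ from $\mathbb{R}^{n+1}$ to itself. By Hadamard's inequality, its determinant has absolute value at most $J=(n+1)^{(n+1)/2}$. If the determinant is zero, then $B_{\gamma,\mathcal{T}}$ has probability zero. Otherwise we change variables along this map. In either case,
\[
\mathbb{P}(B_{\gamma,\mathcal{T}})\leq J\lambda^{n+1}\int_{\Delta\times[-n,n]}\ \prod_{c\in\mathcal{T}}q\bigl(t+\varphi_c(u)\bigr)\prod_{c\in\mathcal{C}(\gamma)\setminus\mathcal{T}}\Bigl(1-q\bigl(t+\varphi_c(u)\bigr)\Bigr)\,du\,dt.
\]
The integrand is the probability that $\mathcal{T}$ is exactly the set of $c\in\mathcal{C}(\gamma)$ with $\xi_c>t+\varphi_c(u)$. For fixed $(u,t)$ these events are disjoint as $\mathcal{T}$ varies, so the integrands sum to at most $1$. Thus $B_\gamma=\bigcup_{\mathcal{T}}B_{\gamma,\mathcal{T}}$ satisfies
\[
\mathbb{P}(B_\gamma)\leq J\lambda^{n+1}\cdot\frac{2n}{n!}=\varepsilon_n.
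\]

For a coset $v=Hx$, let $B_v$ be the event that $\xi(v)>n$ or that $B_\gamma$ occurs for some path $\gamma$ starting at $x$. This does not depend on the choice of $x$, and
\[
\mathbb{P}(B_v)\leq D^n\varepsilon_n+e^{-\lambda n}=D^n\varepsilon_n+D^{-7n}.
\]
The event $B_v$ is determined by the values $\xi(Hy)$ with $d(x,y)\leq 3n$. If $B_v$ and $B_{v'}$ share one of these variables, then $v'$ has a representative within distance $6n$ of $x$. There are at most $D^{6n}$ such cosets $v'$, including $v$ itself.

Now \eqref{choice} is the hypothesis of the symmetric Lov\'asz Local Lemma \cite[Corollary~5.1.2]{AS}, so there is a $\xi$ for which no $B_v$ occurs. This function is bounded by $n$, and it has the required property by \eqref{range}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{paths}]
Take $\xi$ as in Lemma \ref{shifts}. Let $Y$ be the simplicial complex whose simplices are the non-empty sets of at most $n$ cells. It has dimension at most $n-1$. Its simplices have finite stabilisers in $H$, because cells are finite and $H$ acts freely on $G$.

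We construct an $H$-map $K\to Y$. For $\mu\in K$, let $s(\mu)$ be the least number $s\geq -n-1$ such that at most $n$ cells have score greater than $s$. Put
\[
w_c(\mu)=\max\{0,\,Z_c(\mu)-s(\mu)\}.
\]
On any one simplex of $K$, only finitely many cells ever score more than $-n-1$, and their scores are affine functions. So $s$ and the $w_c$ are continuous. At most $n$ of the numbers $w_c(\mu)$ are non-zero. At least one is non-zero, by Lemma \ref{shifts} and \eqref{range}. After normalising, they are the barycentric coordinates of the required map.

Write $H^H_*(X;W)$ for the equivariant homology of an $H$-complex $X$, as in \cite[Section~VII.7]{Br}. There is a spectral sequence converging to $H^H_*(Y;W)$, in which $E^1_{ij}$ is the sum over orbits of $i$-simplices $\sigma$ of the groups $H_j(H_\sigma;W_\sigma)$. Here $W_\sigma$ is $W$ twisted by the orientation character. Since $W$ is locally weakly projective, these groups vanish for $j\geq 1$. Hence $H^H_n(Y;W)=0$. The natural map
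\[
H_n^H(K;W)\to H_n^H(\textup{pt};W)=H_n(H;W)
\]
factors through $H_n^H(Y;W)$, and so it is zero.

Finally, the ordered simplicial chain complex of $K$ is a subcomplex of $C_*$, and in each degree it is a free $kH$-summand. A cycle as in the statement lies in this subcomplex. Its class is therefore in the image of the map displayed above.
\end{proof}

\section{Cofibrant modules}

We still allow $k$ to be any commutative ring. Let $B$ be the module of functions $G\to k$ which take finitely many values. It is free over $k$, and the inclusion of the constants is split over $k$ by evaluation at $1$. Following Benson \cite{Ben}, a module $M$ is cofibrant if $M\otimes B$ is projective. It is convenient to work with a weaker condition.

\begin{definition}
A $kG$-module $M$ is \emph{coarsely projective} if there are a $k$-split monomorphism of $kG$-modules $k\to A$, a homomorphism $\pi:P\to M$ with $P$ free, and a homomorphism $\sigma:M\to P\otimes A$, such that $(\pi\otimes 1)\sigma(m)=m\otimes 1$ for all $m\in M$.
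\end{definition}

Cofibrant modules are coarsely projective: take $A=B$ and let $\pi$ be any surjection, so that $\pi\otimes 1$ splits.

\begin{theorem}\label{nilpotence}
Let $G$ be residually finite and let $M$ be a coarsely projective $kG$-module. Suppose $f$ is an endomorphism of $M$ whose image lies in a finitely generated submodule. Then there are an integer $r\geq 1$ and a normal subgroup $N$ of finite index with the following property. If $H/N\leq G/N$ is elementary abelian, and $X$ is a $kH$-module with $M\otimes X$ locally weakly projective, then $f^r$ induces the zero map on $H_1(H;M\otimes X)$.
\end{theorem}

\begin{proof}
Write $P=\bigoplus_{y\in G}P_y$, where the $P_y$ are $k$-submodules with $gP_y=P_{gy}$. For $m\in M$, let $\sigma_y(m)\in M\otimes A$ be the image under $f\pi\otimes 1$ of the component of $\sigma(m)$ in $P_y\otimes A$. Only finitely many of these are non-zero, and
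\begin{equation}\label{sigma}
\sum_{y\in G}\sigma_y(m)=f(m)\otimes 1,\qquad \sigma_{gy}(gm)=g\sigma_y(m).
\end{equation}

Let $m_1,\dots,m_l$ generate a submodule $M_0$ containing $f(M)$. For $x\in G$, let $M(x)$ be the $k$-span of $xm_1,\dots,xm_l$, so that $M_0=\sum_xM(x)$. Each $\sigma_y(m)$ lies in the image of $M_0\otimes A$. By inspecting the finitely many non-zero elements $\sigma_y(m_i)$ and using equivariance, we find a finite set $S\subseteq G$ with $1\in S=S^{-1}$ such that, for all $x$ and all $m\in M(x)$:
\begin{enumerate}[label=(\alph*)]
\item $\sigma_y(m)=0$ unless $y\in xS$;
\item $\sigma_y(m)$ is a sum of terms $m'\otimes a$, with $m'\in M(x')$ for some $x'\in yS$.
\end{enumerate}
Let $n$ and $N$ be given by Theorem \ref{paths} for $T=S^2$. We claim that $r=n+2$ works. Fix $H$ and $X$ as in the statement.

Put $\bar A=A/k$. For any $kH$-module $X'$, the sequence
\[
0\to M\otimes X'\to M\otimes A\otimes X'\to M\otimes\bar A\otimes X'\to 0
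\]
is exact. Let $\delta$ denote its connecting homomorphism in $H$-homology, and note that $\delta$ commutes with $f_*$. Define an $H$-map
\begin{gather*}
\tilde h:C_j\otimes M\otimes X'\to C_{j+1}\otimes M\otimes A\otimes X',\\
(x_0,\dots,x_j)\otimes m\otimes v\mapsto\sum_y(y,x_0,\dots,x_j)\otimes\sigma_y(m)\otimes v,
\end{gather*}
and let $h$ be its reduction from $A$ to $\bar A$. By \eqref{sigma}, in degrees $j\geq 1$ the map $\partial\tilde h+\tilde h\partial$ is the one induced by $m\mapsto f(m)\otimes 1$. So if $z$ is a cycle of positive degree in the coinvariants, then $hz$ is a cycle and $\delta[hz]=f_*[z]$.

Now take a class $\alpha\in H_1(H;M\otimes X)$. We can represent $f_*\alpha$ by a cycle $z$ which is a sum of terms $(x_0,x_1)\otimes m\otimes v$ with $m\in M_0$. Put $W=M\otimes\bar A^{\otimes(n+1)}\otimes X$. Then $h^{n+1}z$ is a cycle of degree $n+2$ with coefficients in $W$, and
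\[
\delta^{n+1}[h^{n+1}z]=f_*^{n+2}\alpha.
\]
It suffices to show that $[h^{n+1}z]=0$. By (a), (b) and induction, $h^{n+1}z$ is a sum of terms
\begin{equation}\label{terms}
(y_{n+1},\dots,y_1,x_0,x_1)\otimes w\quad\textup{with } y_{i+1}\in y_iS^2 \textup{ for } 1\leq i\leq n.
\end{equation}

We have no control over the last two vertices, so we move them into the coefficients. Let $I$ be the augmentation ideal of $kG$ and $W'$ any $kH$-module. The sequence $0\to I\otimes W'\to kG\otimes W'\to W'\to 0$ has an induced middle term. Hence its connecting homomorphism $H_j(H;W')\to H_{j-1}(H;I\otimes W')$ is injective for $j\geq 1$. Lifting $(a_0,\dots,a_j)\otimes w$ to $(a_0,\dots,a_j)\otimes a_j\otimes w$ shows that this homomorphism is given on cycles, up to sign, by
\[
(a_0,\dots,a_j)\otimes w\mapsto(a_0,\dots,a_{j-1})\otimes(a_j-a_{j-1})\otimes w.
\]
Applying this twice to \eqref{terms} gives a cycle in $(C_n\otimes I\otimes I\otimes W)_H$ which is supported on the paths $(y_{n+1},\dots,y_1)$. The module $I\otimes I\otimes W$ is locally weakly projective, because $M\otimes X$ is. So this cycle is a boundary by Theorem \ref{paths}, and injectivity gives $[h^{n+1}z]=0$.
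\end{proof}

\begin{corollary}\label{detect}
Let $G$ be residually finite and let $M$ be a finitely generated cofibrant $kG$-module. If $M$ is projective over every finite subgroup, then $M$ is projective.
\end{corollary}

\begin{proof}
We first check that $M$ is finitely presented. Take a surjection $\pi:P\to M$ with $P$ finitely generated and free, let $K$ be its kernel, and let $\sigma:M\to P\otimes B$ be as above. The homomorphism $p\mapsto p\otimes 1-\sigma\pi(p)$ maps $P$ into $K\otimes B$. It therefore maps $P$ into $K_0\otimes B$ for some finitely generated submodule $K_0\leq K$. For $p\in K$ this says that $p\otimes 1\in K_0\otimes B$, and evaluating at $1$ gives $p\in K_0$. Thus $K=K_0$.

Apply Theorem \ref{nilpotence} to the identity of $M$, and let $H/N$ be elementary abelian. By assumption $M$ is projective over $k$, and $M\otimes X$ is locally weakly projective for every $kH$-module $X$. So $\textup{Tor}_1^{kH}(M,X)=0$ for all $X$. Hence $M$ is flat and finitely presented over $kH$, that is, projective. We conclude by Theorem \ref{chouinard}.
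\end{proof}

\section{Compact objects}

From now on $k$ is noetherian and of finite global dimension.

\begin{lemma}\label{gpcoarse}
Every Gorenstein projective module over an $\lhg$ group is coarsely projective.
\end{lemma}

\begin{proof}
Let $0\to K\to P\to M\to 0$ be exact, with $M$ Gorenstein projective and $P$ free. This sequence splits over $k$, so $K$ is projective over $k$. Let $A$ be the module of all functions $G\to k$, into which $k$ embeds as the constants.

Over any subgroup, $A$ is coinduced from the trivial subgroup and so has finite injective dimension. Over a $\mathfrak{G}$-subgroup it therefore has finite projective dimension, and the same is true of $K\otimes A$. By Theorem \ref{kendall}(iii), we have $\Ext^1_{kG}(M,K\otimes A)=0$. Hence $M\to M\otimes A$ lifts to $P\otimes A$.
\end{proof}

\begin{proposition}\label{killU}
Let $G$ be a residually finite $\lhg$ group and let $U$ be as in Lemma \ref{U}. If $M$ is compact in $\gp(kG)$, then $M\otimes U$ is projective.
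\end{proposition}

\begin{proof}
The module $M$ is the filtered union of its finitely generated submodules. By Theorem \ref{kendall}(iv), there is an endomorphism $f$ of $M$ whose image lies in one of them, such that $f-\textup{id}$ factors through a projective module. By Lemma \ref{gpcoarse} we may apply Theorem \ref{nilpotence} to $f$. Let $N$ be the resulting subgroup and let $H/N$ be elementary abelian.

For every $kH$-module $X$, the module $M\otimes U\otimes X$ is locally weakly projective. So $f$ acts nilpotently on $H_1(H;M\otimes U\otimes X)$. It also acts as the identity, since the tensor product of a projective with any module has no higher homology. This homology group therefore vanishes for all $X$, and $M\otimes U$ is flat over $kH$. By Theorem \ref{kendall}(iii), it lies in $\GP^{\perp}$ over $H$.

On the other hand, we have an exact sequence
\begin{equation}\label{MU}
0\to M\to M\otimes U\to M\otimes L\to 0
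\end{equation}
in which $M\otimes L$ is $\mathfrak{F}$-filtered. So $M\otimes U$ is Gorenstein projective over $G$, and hence over $H$. It follows that $M\otimes U$ is projective over $kH$. Now apply Theorem \ref{chouinard}.
\end{proof}

\begin{theorem}\label{compacts}
Let $G$ be a residually finite $\lhg$ group. An object of $\gp(kG)$ is compact if and only if it lies in the thick subcategory generated by $\cS$.
\end{theorem}

\begin{proof}
The modules in $\cS$ are compact by Theorem \ref{kendall}(iv), which gives one implication.

Conversely, let $M$ be compact. Since $\cS$ is a set of compact objects, there is an exact triangle $M'\to M\to Y\to\Omega^{-1}M'$, where $M'$ lies in the localising subcategory generated by $\cS$ and $Y$ is right orthogonal to that subcategory. Furthermore, a compact object of this localising subcategory lies in the thick subcategory generated by $\cS$. For both facts see \cite{Nee}.

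For $S\in\cS$ we have $\Ext^1_{kG}(S,\Omega Y)\cong\sHom_{kG}(S,Y)=0$, so $\Omega Y\in\cW$. Using Proposition \ref{killU}, the sequence \eqref{MU} and then \eqref{eklof}, we find that
\[
\sHom_{kG}(M,Y)\cong\Ext^1_{kG}(M,\Omega Y)\cong\Ext^2_{kG}(M\otimes L,\Omega Y)=0.
\]
Hence $M$ is a summand of $M'$, and the result follows.
\end{proof}

\begin{theorem}\label{generation}
For a residually finite $\lhg$ group $G$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The stable category $\gp(kG)$ is compactly generated.
\item $\GP^{\perp}=\cW$.
\item Every subgroup of finite Gorenstein cohomological dimension is of type $\Phi_k$.
\item $G$ is an $\lhg_{AC}$ group.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). We always have $\GP^{\perp}\subseteq\cW$, so take $Y\in\cW$ and a special precover $0\to K\to Y'\to Y\to 0$, with $Y'\in\GP$ and $K\in\GP^{\perp}$. Then $Y'\in\GP\cap\cW$, so $Y'$ and all its shifts are projective over every finite subgroup. By adjunction, they receive no non-zero stable map from a module in $\cS$. Theorem \ref{compacts} shows that $Y'$ is right orthogonal to all compact objects, and so it is projective. Therefore $Y\in\GP^{\perp}$, which proves (ii).

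Assume (ii), and let $H$ be a $\mathfrak{G}$-subgroup and $Y\in\cW_H$. By Lemma \ref{induce}, we have $Y{\uparrow}_H^G\in\GP^{\perp}$. So $Y{\uparrow}_H^G{\downarrow}_H^G$ has finite projective dimension, and so does its summand $Y$. This is (iii).

If (iii) holds, then every $\mathfrak{G}$-subgroup of $G$ lies in $\mathfrak{G}_{AC}$, and (iv) follows by induction along the hierarchy. Finally, (iv) implies (i) by Theorem \ref{kendall}(v).
\end{proof}

Since type $\Phi_k$ passes to subgroups and implies membership of $\mathfrak{G}_{AC}$, we obtain the following.

\begin{corollary}\label{phi}
Let $G$ be residually finite with $\textup{Gcd}_k(G)<\infty$. Then $\gp(kG)$ is compactly generated if and only if $G$ has finite global Gorenstein AC-projective dimension, if and only if $G$ is of type $\Phi_k$.
\end{corollary}

\subsection{Classifying spaces for proper actions}

To pass from type $\Phi$ to a classifying space we need to control the Weyl groups $N_G(F)/F$ of the finite subgroups $F$. We first deal with finite extensions. We use tensor induction \cite[Chapter~5]{Ev}, as in Serre's theorem on cohomological dimension.

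\begin{lemma}\label{finiteext}
If a group $\Gamma$ has a subgroup $N$ of finite index and of type $\Phi_k$, then $\Gamma$ is of type $\Phi_k$.
\end{lemma}

\begin{proof}
By Lemma \ref{induce} we may assume that $N$ is normal. Write $V^{\otimes}$ for the tensor induction of a $kN$-module $V$ to $\Gamma$. If $V$ is graded by an $N$-set $\Xi$, then $V^{\otimes}$ is graded by the $\Gamma$-set of $N$-maps $\Gamma\to\Xi$. Suppose one value of such a map has finite stabiliser in $N$. Then the stabiliser of the map meets $N$ in a finite group, and so is finite. Recall also that a module graded by a $\Gamma$-set with finite stabilisers is a sum of modules induced from finite subgroups.

Take the sequence $0\to k\to U\to L\to 0$ of Lemma \ref{U} for the group $N$. As $N$ is of type $\Phi_k$, the module $U$ has a free resolution of finite length, and this splits over $k$. Tensor inducing it, with the usual signs, gives a resolution of $U^{\otimes}$ of some finite length $\ell$. By the first paragraph, its terms are $\mathfrak{F}$-filtered.

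We claim that $U^{\otimes}/k$ is $\mathfrak{F}$-filtered as well. The module $U$ has a $k$-split well-ordered filtration whose first factor is $k$ and whose other factors are induced from finite subgroups. A choice of splitting decomposes $U^{\otimes}$ over $k$ into summands indexed by $|\Gamma:N|$-tuples of ordinals. Rearrange each tuple in decreasing order, and compare the results lexicographically. This is a well-ordering. An element of $\Gamma$ can only permute and lower the entries of a tuple, so we obtain a filtration of $U^{\otimes}$ by $k\Gamma$-submodules.

The associated graded module of this filtration is $(\operatorname{gr}U)^{\otimes}$. Now $\operatorname{gr}U$ is graded by an $N$-set which has one fixed point, corresponding to $k$, and otherwise has finite stabilisers. By the first paragraph, every factor except the first is a sum of modules induced from finite subgroups. This proves the claim.

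Let $Y\in\cW_\Gamma$ and let $Z$ be a $k$-projective $k\Gamma$-module. By \eqref{eklof}, the groups $\Ext^i_{k\Gamma}(Z\otimes U^{\otimes},Y)$ vanish for $i>\ell$, and the groups $\Ext^i_{k\Gamma}(Z\otimes(U^{\otimes}/k),Y)$ vanish for $i\geq 1$. So $\Ext^i_{k\Gamma}(Z,Y)=0$ for $i>\ell$. Since $k$ has finite global dimension, $Y$ has finite injective dimension.

Finally, induction and coinduction from $N$ agree. So every injective $k\Gamma$-module is a summand of a module induced from an injective $kN$-module, and thus has finite projective dimension. The same is then true of $Y$.
\end{proof}

Recall that $\textup{silp}(kG)$ is the supremum of the injective dimensions of the projective $kG$-modules. It is finite for groups in $\mathfrak{G}$ \cite[Theorem~2.11]{Ken}.

\begin{proposition}\label{weyl}
Let $G$ be a residually finite group of type $\Phi_k$, let $F\leq G$ be finite, and put $\Gamma=N_G(F)/F$. Then every module in $\cW_\Gamma$ has projective dimension at most $\textup{silp}(kG)$. In particular, $\Gamma$ is of type $\Phi_k$.
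\end{proposition}

\begin{proof}
Choose a subgroup $N$ of finite index in $N_G(F)$ with $N\cap F=1$. It is of type $\Phi_k$ and embeds in $\Gamma$ with finite index, so Lemma \ref{finiteext} shows that $\Gamma$ is of type $\Phi_k$.

Free $k\Gamma$-modules are coinduced from free $kN$-modules, and free $kN$-modules are summands of restrictions of free $kG$-modules. Hence $\textup{silp}(k\Gamma)\leq\textup{silp}(kN)\leq\textup{silp}(kG)$. Any finite projective dimension over $k\Gamma$ is at most $\textup{silp}(k\Gamma)$, and the bound follows.
\end{proof}

The length of a finite group is the greatest length of a chain of its subgroups.

\begin{theorem}\label{model}
Let $G$ be a residually finite group with $\textup{Gcd}_{\Z}(G)<\infty$ whose finite subgroups have bounded length. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The stable category $\gp(\Z G)$ is compactly generated.
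\item $G$ is of type $\Phi_{\Z}$.
\item There is a finite dimensional model for $\underline{E}G$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (i) and (ii) is Corollary \ref{phi}, and (iii) implies (ii) by \cite[Corollary~2.6]{MS}.

For the remaining implication we use the following criterion of L\"uck \cite[Theorem~1.10]{Luc}, which refines work of Kropholler and Mislin \cite{KM}. Suppose the finite subgroups of $G$ have bounded length. Suppose also that there is an integer $m$ such that, over the integral group ring of each Weyl group $N_G(F)/F$, every module which is projective over all finite subgroups has projective dimension at most $m$. Then there is a finite dimensional model for $\underline{E}G$. If (ii) holds, then Proposition \ref{weyl} verifies this hypothesis with $m=\textup{silp}(\Z G)$.
\end{proof}

\begin{corollary}\label{unit}
Let $G$ be a residually finite group with $\textup{Gcd}_{\Z}(G)<\infty$, and suppose that the tensor unit of $\gp(\Z G)$ is compact. Then the finite subgroups of $G$ have bounded order, and there is a finite dimensional model for $\underline{E}G$.
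\end{corollary}

\begin{proof}
By Theorem \ref{compacts}, the unit $\mathbf{1}$ lies in the thick subcategory generated by $\cS$. The stable identity map of $L{\uparrow}_F^G$ is killed by $|F|$, and the objects whose identity map has finite order form a thick subcategory. So $m\cdot\textup{id}_{\mathbf{1}}=0$ for some $m\geq 1$. Over a finite subgroup $F$, the stable endomorphism ring of the unit is $\Z/|F|$. Restricting shows that $|F|$ divides $m$.

Next, let $Y'\in\GP\cap\cW$. Then $S\otimes Y'$ is projective for every $S\in\cS$, and so $Y'\cong\mathbf{1}\otimes Y'$ is zero in the stable category. Taking special precovers, as in the proof of Theorem \ref{generation}, we deduce that $\cW=\GP^{\perp}$. Hence $G$ is of type $\Phi_{\Z}$, and Theorem \ref{model} applies.
\end{proof}

\end{document}
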